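\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\mal}{\mathrm{D}}
\newcommand{\DD}{\mathrm{D}^{(2)}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}

\title{Second-Order Poincar\'e Inequalities without Moments:\\ Stabilizing Functionals as Sums of Independent Vectors}
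\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a translation-invariant, exponentially stabilizing, vector-valued Poisson functional on a cube or a torus is distributed as a sum of independent random vectors, up to an error in the convex distance smaller than any prescribed negative power of the volume. No moment assumption and no variance lower bound is needed. Each summand is the (truncated) functional itself on a domain of polylogarithmic size, or of bounded size if the range is finite. On the torus, we obtain an inequality whose only input is the probability that the second add-one cost is non-zero. As applications, we extend the uniform limit theorem of Kolmogorov and Arak to Poisson functionals, with the optimal exponent $2/3$, and we give a necessary and sufficient condition for asymptotic normality.
\end{abstract}

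\noindent\textbf{Keywords:} Central Limit Theorem; Convex Distance; Gilbert Graph; Infinite Divisibility; Poincar\'e Inequality; Poisson Process; Stabilization.\\

\noindent\textbf{Mathematics Subject Classification (2020)}: 60F05, 60E07, 60G55, 60D05

\section{Introduction}

This paper reduces the distributional limit theory of stabilizing Poisson functionals on cubes and tori to that of sums of independent random vectors. The reduction holds in the \textbf{convex distance} $d_c$, to any polynomial accuracy, and its constants do not depend on the values taken by the functional.

Here is the simplest instance. Take a homogeneous Poisson measure on the flat $d$-dimensional torus of side $s$, and join points at distance less than $1$ to form the \textbf{Gilbert graph}. Let $F_s$ be the sum over all edges $e$ of $w(|e|)$, where $w$ is any measurable function with values in $\R^m$. We show that for every $A>0$ there is a side length $s$, depending only on $A$, $d$ and $m$, such that
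\begin{equation}\label{eq:intro}
d_c\big(F_{ks},\,Y_1+\dots+Y_{k^d}\big)\le k^{-A}\qquad\text{for all integers }k\ge3,
\end{equation}
where the $Y_i$ are independent copies of $F_s$. Whatever is known about sums of i.i.d.\ vectors to polynomial accuracy on convex sets is therefore true of $F_{ks}$, whether the limit is Gaussian, is stable, or does not exist.

For general functionals, we measure dependence through the \textbf{add-one costs}
\[
\mal_xF:=F(\eta+\delta_x)-F(\eta),\qquad \DD_{x,y}F:=\mal_y(\mal_xF).
\]
The second-order Poincar\'e inequalities of Last, Peccati and Schulte \cite{LPS16} bound the distance from $F$ to a Gaussian by fourth moments of these quantities. They give Berry--Esseen bounds for the \textbf{stabilizing} functionals of stochastic geometry, see \cite{PY01} for the notion and \cite{LRSY19} for the rates. Multivariate versions, including the convex distance, are due to Schulte and Yukich \cite{SY19,SY23}, and a sharpened fourth-moment inequality was recently found by Trauthwein and Yukich \cite{TY26}. Trauthwein lowered the requirement to $2+\epsilon$ moments, first for real functionals \cite{Tra22} and then for vectors in smooth distances \cite{Tra24}. The latter paper, which is our starting point, leaves the convex distance open.

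The idea behind all these results is that a stabilizing functional behaves like a sum of independent terms. Theorems~\ref{thmTorus} and~\ref{thmCube} prove this as a statement in its own right, and show that moments play no part in it. They enter only afterwards, if one wants to compare the independent sum with a particular law.

We give three applications. Kolmogorov \cite{Kol56} discovered that a sum of $n$ i.i.d.\ real variables is close to an \textbf{infinitely divisible} law, uniformly over the law of the summands, and Arak \cite{Ara81} found the optimal rate $n^{-2/3}$. Theorem~\ref{thmID} gives the same rate for Poisson functionals. Theorem~\ref{thmCLT} identifies the minimal assumption for the CLT, in the form of a necessary and sufficient condition. Corollary~\ref{corGil} gives two-sided rates of normal approximation for functionals of finite range.

The classical way of producing independent summands is Bernstein's blocking. It discards a fraction of order $1/s$ of the interactions, so for bounded $s$ it changes even the limiting variance. We instead glue each block into a small torus and compare characteristic functions by \textbf{transfer matrices}. This step is close in spirit to Nagaev's spectral method \cite{Nag57}, to Heinrich's factorization for $m$-dependent sums \cite{Hei82}, and to the small finite-size corrections of periodic systems in statistical mechanics \cite{BK90}. The earlier results for locally dependent sums that we know of assume moments, as in \cite{CS04}, or regularly varying tails, as in \cite{BP21}.

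The main difficulty is to pass from characteristic functions to convex sets. Smoothing inequalities are of no use, since the functional has no preferred scale. Even for independent sums, uniform bounds on polyhedra do not directly extend to convex sets, see the closing remark of \cite{GZ21}. We first reduce to a finite alphabet by sampling. Half-spaces are then handled with the integer weights for threshold functions of Muroga, Toda and Takasu \cite{MTT61}. Finally we show that a sum of local terms cannot distinguish a convex set from a suitable polytope with polynomially many vertices. This last step uses coverings by Macbeath regions \cite{ELR70}, and borrows from Fox, Kwan and Spink \cite{FKS23} the idea of counting sumsets of two-point sets.

Our theorems need translation invariance, and a window which is a cube or a torus. They do not give a bound on an arbitrary measure space, which is the setting of \cite{Tra24}.\\

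\textit{Plan of the paper.} Section~\ref{secMain} contains the main results and Section~\ref{secAppl} the applications. They are proved in Sections~\ref{secPMain} and~\ref{secPAppl} respectively. Appendix~\ref{secApp} lists the classical facts used in the proofs.

\section{Main Results}\label{secMain}

Write $[n]:=\{1,\dots,n\}$. For random vectors $U,V$ in $\R^m$, set
\[
d_c(U,V):=\sup_K|\p(U\in K)-\p(V\in K)|,
\]
where $K$ ranges over the convex Borel sets. This distance is unchanged when the same invertible affine map is applied to $U$ and $V$, so no normalization appears in our bounds. For $m=1$ we have $d_K\le d_c\le2d_K$, where $d_K$ is the Kolmogorov distance.

Let $(\mathbb M,\mathbb Q)$ be a standard Borel probability space of marks and let $t>0$. Let $\eta$ be a Poisson measure on $\X:=(\R/\Z)^d\times\mathbb M$ with intensity $\lambda:=t\,dx\otimes\mathbb Q$. We write $\dist(x,y)$ for the $\ell^\infty$ distance on the torus between the locations of $x,y\in\X$. For an integer $L\ge1$, call a measurable function $F$ of the finite configurations \textbf{$L$-invariant} if it is unchanged by translations of the configuration by vectors of $L^{-1}\Z^d$. A translation-invariant functional is $L$-invariant for every $L$. Define
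\begin{equation}\label{eq:zeta}
\zeta_L(F):=2L^d\int_\X\int_\X\ind{\dist(x,y)>1/(2L)}\,\p\big(\DD_{x,y}F\ne0\big)\,\lambda(dx)\lambda(dy).
\end{equation}

\begin{thm}\label{thmTorus}
There are constants $C,c>0$, depending only on $d$ and $m$, such that the following holds. Let $k\ge3$ and $\ell\ge4$ be integers, let $L=k\ell$, and let $F$ be an $L$-invariant functional with values in $\R^m$. Then there are i.i.d.\ random vectors $Y_1,\dots,Y_{k^d}$ with
\[
d_c\big(F,\,Y_1+\dots+Y_{k^d}\big)\le L^Ck^{-c\ell}+\zeta_L(F).
\]
\end{thm}

Given $A>0$, one can fix $\ell=\ell(A,d,m)$ so that $(k\ell)^Ck^{-c\ell}\le k^{-A}$ for all $k\ge3$. The number of summands is then a constant multiple of $L^d$.

For sums of scores we can name the summands, and we can allow a boundary. A \textbf{score} is a measurable, translation-invariant function $\xi(x,\chi)\in\R^m$ of a locally finite marked configuration $\chi$ in $\R^d$ and a point $x\in\chi$. Its truncation at range $r$ is $\xi_r(x,\chi):=\xi(x,\chi_{|B(x,r)})$. Let $\eta_s$ be a Poisson measure on $[0,s)^d\times\mathbb M$ with intensity $t\,dx\otimes\mathbb Q$. For $J\subset[d]$, let $\eta_s^J$ be its $s$-periodic extension in the coordinate directions outside $J$, and put
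\[
H_s^J(\xi):=\sum_{x\in\eta_s}\xi(x,\eta_s^J).
\]
Thus $J=[d]$ gives the usual functional on a cube, and $J=\emptyset$ the functional on a torus. For $b\in[k]^d$, set
\begin{equation}\label{eq:Jb}
J_b:=\{a\in J:b_a=1\}.
\end{equation}

\begin{thm}\label{thmCube}
Let $\xi$ be a score, $J\subset[d]$, $k\ge3$, $\ell\ge4$, $r>0$ and $s\ge2r\ell$. Let $Y_b$, $b\in[k]^d$, be independent, with $Y_b$ distributed as $H_s^{J_b}(\xi_r)$. Then, with $C,c$ as in Theorem~\ref{thmTorus},
\[
d_c\Big(H_{ks}^J(\xi),\sum_{b\in[k]^d}Y_b\Big)\le(k\ell)^Ck^{-c\ell}+\p\big(H_{ks}^J(\xi)\ne H_{ks}^J(\xi_r)\big).
\]
\end{thm}

On the torus all summands have the same law. On the cube, $(k-1)^d$ of them are copies of $H_s^\emptyset(\xi_r)$, and the others account for the faces of each dimension.

The last term vanishes if $\xi$ has range $r$, which gives \eqref{eq:intro}. Suppose instead that $t=1$ and that $\xi$ is exponentially stabilizing, in the weak sense that $\xi$ and $\xi_r$ differ at an added point with probability $O(e^{-c'r^\gamma})$ for some $c',\gamma>0$, uniformly in the point and the window. By the Mecke formula, the last term is then $O(ne^{-c'r^\gamma})$ for a window of volume $n$. We thus reach an error $O(n^{-A})$ with summands living on domains of side $O((\log n)^{1/\gamma})$.

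\begin{rem}
The results extend to binomial input. Append the total number of points to $F$ as an extra coordinate, which leaves $\zeta_L(F)$ unchanged, and take $t=n$. Sets of the form $K\times\{n\}$ are convex, and $\p(\eta(\X)=n)\ge1/(e\sqrt n)$. Hence the functional of $n$ i.i.d.\ points is approximated by the independent sum conditioned on its last coordinate being $n$, with the error multiplied by at most $6\sqrt n$.
\end{rem}

\section{Applications}\label{secAppl}

\subsection{Infinitely Divisible Approximation}

Let $\mathcal I$ be the class of infinitely divisible real random variables.

\begin{thm}\label{thmID}
There is a constant $C_d$, depending only on $d$, such that for every $L\ge1$ and every real $L$-invariant functional $F$,
\begin{equation}\label{eq:ID}
\inf_{Z\in\mathcal I}d_K(F,Z)\le C_d\,L^{-2d/3}+\zeta_L(F).
\end{equation}
The order is optimal: there is an absolute constant $c_0>0$ such that, for every $L$ and a suitable intensity and mark space, some $L$-invariant $F$ with $\zeta_L(F)=0$ is at distance at least $c_0L^{-2d/3}$ from $\mathcal I$.
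\end{thm}

Invariance cannot be dropped, since a functional of one small cube can have a Bernoulli law with parameter $1/2$.

As an example, let $F_t=\sum_ew_t(|e|)$ be the sum over the edges of the $j$-nearest neighbour graph, or of the Delaunay graph, of $\eta$, where $w_t$ is any real measurable function. Suppose that every open ball of radius $\rho=1/(8L)$ contains more than $j$ points. Then, in $\eta$ and in every larger configuration, the edges at a vertex are determined by the points within distance $2\rho$ of it. Hence $\DD_{x,y}F_t=0$ whenever $\dist(x,y)>1/(2L)$. A union bound over a grid gives $\zeta_L(F_t)=O(t^2L^{2d}e^{-c't/L^d})$. Choosing $L^d$ to be a small multiple of $t/\log t$, we obtain
\[
\inf_{Z\in\mathcal I}d_K(F_t,Z)=O\big((t^{-1}\log t)^{2/3}\big),
\]
uniformly over all weights $w_t$. This is smaller than the rate $t^{-1/2}$ which \cite{LPS16} gives for normal approximation under moment assumptions.

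\subsection{The Minimal Condition for the CLT}

Let $F_n$ be real $L_n$-invariant functionals, where the intensity and the marks may depend on $n$. Let $\Delta_n$ be the change in $F_n$ when the points in $[0,1/L_n)^d$ are replaced by an independent copy.

\begin{thm}\label{thmCLT}
Assume that $L_n\to\infty$ and $L_n^d\,\zeta_{L_n}(F_n)\to0$. The following are equivalent:
\begin{itemize}
\item there are $a_n\in\R$ and $b_n>0$ such that $(F_n-a_n)/b_n$ converges in law to $\mathcal N(0,1)$;
\item there are $\tau_n>0$ such that
\begin{equation}\label{eq:Feller}
L_n^d\,\p(|\Delta_n|>\tau_n)\to0\qquad\text{and}\qquad L_n^d\,\E\big[(\Delta_n/\tau_n)^2\wedge1\big]\to\infty.
\end{equation}
\end{itemize}
\end{thm}

The standing assumption concerns only the range of dependence. It holds for the graphs above with arbitrary weights. Condition \eqref{eq:Feller} has the form of Feller's criterion for independent sums, and can hold when $F_n$ has no finite moments.

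\subsection{The Gilbert Graph and Other Functionals of Finite Range}

Consider the vector of power-weighted edge-lengths of the Gilbert graph with connection radius $\epsilon_t$, studied in \cite{Tra24} for exponents $\alpha_i>-d/2$. On the unit cube, Theorem~\ref{thmCube} shows that it is within $O(\epsilon_t^A)$ in $d_c$ of a sum of order $\epsilon_t^{-d}$ independent vectors. This holds uniformly over all real exponents and all intensities. On the torus, Theorem~\ref{thmID} places each component within $O(\epsilon_t^{2d/3})$ of $\mathcal I$.

Now fix the intensity and any score $\xi=\xi_r$ of finite range. By Theorem~\ref{thmCube}, we can fix $s$ such that $F_k:=H_{ks}^\emptyset(\xi)$ is within $1/n$ of a sum of $n=k^d$ independent copies of the single vector $Y:=H_s^\emptyset(\xi)$, for all $k\ge3$.

\begin{cor}\label{corGil}
Assume that $Y$ has a finite, invertible covariance matrix $\Sigma$. Put $\hat Y:=\Sigma^{-1/2}(Y-\E Y)$ and $\hat F_k:=(n\Sigma)^{-1/2}(F_k-n\E Y)$, and let $G$ be a standard Gaussian vector. Then, as $k\to\infty$:
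\begin{itemize}
\item if $\E\norm{Y}^{2+\delta}<\infty$ with $0<\delta\le1$, then $d_c(\hat F_k,G)=O(n^{-\delta/2})$;
\item if $m=1$, then $d_K(\hat F_k,G)+n^{-1/2}$ is of the exact order
\[
\E\big[\hat Y^2\ind{|\hat Y|>\sqrt n}\big]+n^{-1/2}\big|\E\big[\hat Y^3\ind{|\hat Y|\le\sqrt n}\big]\big|+n^{-1}\E\big[\hat Y^4\ind{|\hat Y|\le\sqrt n}\big]+n^{-1/2};
\]
\item if $m=1$ and $\E|Y|^3<\infty$, then $\sqrt n\,d_K(\hat F_k,G)\to(|\E\hat Y^3|+3h)/(6\sqrt{2\pi})$, where $h$ is the maximal span of $\hat Y$ if $\hat Y$ is lattice, and $h=0$ otherwise.
\end{itemize}
\end{cor}

Indeed, with a normalized sum of $n$ copies of $\hat Y$ in place of $\hat F_k$, these three statements are found in \cite[\S18]{BR76}, \cite[Ch.~2]{Hal82} and \cite{Ess56}, and an error of $1/n$ affects none of them. Stable limit theorems, lattice local limit theorems and, after enlarging $s$, Edgeworth expansions of any order carry over in the same way.

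\section{Proofs of Theorems~\ref{thmTorus} and~\ref{thmCube}}\label{secPMain}

Both theorems follow from a statement about i.i.d.\ random variables $X_i$, called letters, with values in a measurable space $E$. Let $B:=\{0,1\}^d$ and fix measurable functions $g_I:E^B\to\R^m$, $I\subset[d]$. For integers $n_1,\dots,n_d\ge4$ and $J\subset[d]$, place a letter at each site of $\prod_a\Z/n_a\Z$ and define
\begin{equation}\label{eq:lattice}
S(n_1,\dots,n_d;J):=\sum_ig_{\{a\in J:\,i_a=0\}}(X_{i+B}),\qquad X_{i+B}:=(X_{i+e})_{e\in B}.
\end{equation}
One can think of a torus with a wall in each direction $a\in J$.

\begin{prop}\label{propLattice}
Let $L=\ell_1+\dots+\ell_k$, where $k\ge3$ and $\ell_j\ge\ell\ge4$ for all $j$. Let $S:=S(L,\dots,L;J)$. Let $S'$ be a sum over $b\in[k]^d$ of independent vectors distributed as $S(\ell_{b_1},\dots,\ell_{b_d};J_b)$. Then
\[
d_c(S,S')\le L^Ck^{-c\ell},
\]
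where $C,c>0$ depend only on $d$ and $m$.
\end{prop}

\begin{rem}
This is false in total variation. Take $d=m=1$, $J=\emptyset$ and letters uniform on $[0,1]$. Let $g_\emptyset$ be injective, with values in a set that is linearly independent over the rationals. The sum then determines the set of pairs $(X_i,X_{i+1})$. These pairs form one cycle for $S$ and $k$ cycles for $S'$, so the two laws are mutually singular.
\end{rem}

We first compare characteristic functions. It is essential that the bound below does not depend on the $g_I$.

\begin{lem}\label{lemFourier}
If $E$ is finite and $m=1$, then $|\E e^{\ii S}-\E e^{\ii S'}|\le4k^{d-\ell/4}$.
\end{lem}

\begin{proof}
Let $T,T_0$ be complex square matrices of the same size, with Hilbert--Schmidt norm $1$. We claim that
\begin{equation}\label{eq:trace}
\Big|\tr(T_0T^{L-1})-\tr(T_0T^{\ell_1-1})\prod_{j=2}^k\tr(T^{\ell_j})\Big|\le2k^{1-\ell/4}.
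\end{equation}
We use the inequality $|\tr(UV^j)|\le\norm{U}_{op}\norm{V}_{HS}^j$, valid for $j\ge2$. With $\sigma:=\norm{T}_{op}\le1$, it gives $|\tr(T^{\ell_j})|\le\sigma^{\ell-2}$.

Let $\Pi$ be the orthogonal projection onto antisymmetric $2$-tensors, so that
\begin{equation}\label{eq:flip}
\tr(U)\tr(V)-\tr(UV)=2\tr\big((U\otimes V)\Pi\big).
\end{equation}
Put $R:=(T\otimes T)\Pi$. Taking $U=V=T^*T$ in \eqref{eq:flip}, we find
\[
\norm{R}_{HS}^2\le\tfrac12(1-\sigma^4)\le1-\sigma^2.
\]
Next take $U=T_0T^{n-1}$ and $V=T^{n'}$ with $n,n'\ge\ell$. Since $\Pi$ commutes with $T\otimes T$, we have $(U\otimes V)\Pi=(T_0T^{n-\ell}\otimes T^{n'-\ell+1})R^{\ell-1}$. Hence
\[
\big|\tr(T_0T^{n+n'-1})-\tr(T_0T^{n-1})\tr(T^{n'})\big|\le2\sigma^{n-\ell}(1-\sigma^2)^{(\ell-1)/2}.
\]
For $1\le j\le k-1$, apply this with $n=\ell_1+\dots+\ell_j$ and $n'=\ell_{j+1}$, and multiply by the $k-j-1$ traces $\tr(T^{\ell_{j+2}}),\dots,\tr(T^{\ell_k})$. The differences telescope. Since $n-\ell\ge(j-1)(\ell-2)$, the left side of \eqref{eq:trace} is at most
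\[
2(k-1)\big[(1-\sigma^2)\sigma^{2(k-2)}\big]^{(\ell-2)/2}\le2(k-1)^{2-\ell/2}\le2k^{1-\ell/4}.
\]
Here we used $(k-1)(1-u)u^{k-2}\le1$ on $[0,1]$, and $k-1\ge\sqrt k$. This proves \eqref{eq:trace}.

Now fix a direction $a$ in \eqref{eq:lattice} and group the letters into the layers $\{i_a=j\}$. The layers are i.i.d., with some law $\pi$ on a finite set. The terms with $i_a=j$ add up to a function of the layers $j$ and $j+1$. Call it $\Phi_0$ if $j=0$ and $\Phi$ otherwise. These functions do not depend on $n_a$, and they coincide if $a\notin J$. The matrix
\[
T(x,y):=\sqrt{\pi(x)\pi(y)}\,e^{\ii\Phi(x,y)}
\]
and the matrix $T_0$ defined likewise from $\Phi_0$ have Hilbert--Schmidt norm $1$, and
\[
\E e^{\ii S(n_1,\dots,n_d;J)}=\tr(T_0T^{n_a-1}),\qquad \E e^{\ii S(n_1,\dots,n_d;J\setminus\{a\})}=\tr(T^{n_a}).
\]
Thus \eqref{eq:trace} allows us to split a torus with $n_a=L$ into $k$ independent tori, of which only the first keeps the wall in direction $a$. Splitting successively in the directions $1,\dots,d$ turns $S$ into $S'$. This takes $1+k+\dots+k^{d-1}\le2k^{d-1}$ splittings, and at each of them the other factors have modulus at most $1$.
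\end{proof}

To pass to half-spaces, let $\mathcal S_{h,N}$ be the set of vectors of $h$ non-negative integers with sum $N\ge1$. For a function $f$ on $\mathcal S_{h,N}$, let $\norm{f}_*$ be the infimum of the total variation norms of the complex measures $\mu$ on $\R^h$ such that
\[
f(\nu)=\int e^{\ii\langle\theta,\nu\rangle}\mu(d\theta)\qquad\text{for all }\nu\in\mathcal S_{h,N}.
\]
Adding and convolving measures shows that $\norm{\cdot}_*$ is subadditive and submultiplicative.

\begin{lem}\label{lemHalf}
Let $f(\nu)=\ind{\langle w,\nu\rangle\le x}$ or $f(\nu)=\ind{\langle w,\nu\rangle<x}$, where $w\in\R^h$ and $x\in\R$. Then $\norm{f}_*\le1+(h+1)\log(N+1)$.
\end{lem}

\begin{proof}
We first replace $w$ by an integer vector, following the argument of \cite{MTT61}. As $\mathcal S_{h,N}$ is finite, we may move $x$ so that equality never occurs. Subtracting $x/N$ from each coordinate of $w$ and rescaling, we see that the polyhedron
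\[
\big\{v\in\R^h:\ \langle v,\nu\rangle\le-1\text{ whenever }f(\nu)=1,\ \ \langle v,\nu\rangle\ge1\text{ whenever }f(\nu)=0\big\}
\]
is non-empty. It contains no line, because $\mathcal S_{h,N}$ spans $\R^h$. It therefore has a vertex $v$, which satisfies $Uv\in\{-1,1\}^h$ for an invertible matrix $U$ with rows in $\mathcal S_{h,N}$. By Cramer's rule and Hadamard's inequality, $u:=|\det U|\,v$ has integer coordinates bounded by $(N+1)^h$. With $R:=(N+1)^{h+1}$, we conclude that $f(\nu)=1$ if and only if $\langle u,\nu\rangle\in\{-R,\dots,-1\}$. Hence
\[
f(\nu)=\frac1{2\pi}\int_{-\pi}^\pi e^{\ii s\langle u,\nu\rangle}\sum_{j=1}^Re^{\ii js}\,ds.
\]
The inner sum is bounded by $R\wedge(\pi/|s|)$, so $\norm{f}_*\le1+\log R$.
\end{proof}

The passage to convex sets needs some geometry. Given a compact convex set $K\subset\R^m$ and $z,z'\in K$, write $z\sim z'$ if both $2z-z'$ and $2z'-z$ lie in $K$. This relation is symmetric and reflexive. Put $q:=2m+1$ and $C_m:=(96m)^m$.

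\begin{lem}\label{lemGeom}
\begin{enumerate}
\item[(a)] Suppose that all the points $z_\omega:=z+\sum_{j\in\omega}u_j$, $\omega\subset[q]$, lie in $K$. Then $z_\omega\sim z_{\omega\cup\{j\}}$ for some $\omega$ and some $j\notin\omega$.
\item[(b)] Every finite subset of $K$ can be partitioned into cells with the following two properties. Each cell lies in the convex hull of at most $C_m$ points of $K$. For each $z\in K$, the set $\{z':z'\sim z\}$ meets at most $C_m$ cells.
\end{enumerate}
\end{lem}

\begin{proof}
From any compact family of vectors we can select a basis of its span with maximal absolute determinant. By Cramer's rule, every vector of the family has coefficients in $[-1,1]$ in this basis.

(a) Let $I_1\subset[q]$ index such a basis for $u_1,\dots,u_q$, and let $I_2$ index such a basis for the remaining vectors. As $q>2m$, there is $j\notin I_1\cup I_2$. Write
\[
u_j=\sum_{i\in I_1}\alpha_iu_i,\qquad-u_j=\sum_{i\in I_2}\alpha_iu_i,\qquad|\alpha_i|\le1,
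\]
and let $\omega:=\{i\in I_1\cup I_2:\alpha_i<0\}$. Since $\ind{i\in\omega}+\alpha_i\in[0,1]$, the points $(z_\omega+u_j)+u_j$ and $z_\omega-u_j$ both lie in $z+\sum_{i\in[q]}[0,1]u_i\subset K$. This says that $z_\omega\sim z_\omega+u_j$.

(b) Fix $z\in K$ and let $\mathcal M:=(K-z)\cap(z-K)$ be the Macbeath region of $z$, centred at the origin. Let $\mathcal N(z)$ be the set of $z''$ such that $z\sim z'\sim z''$ for some $z'$. Any such $z''$ satisfies
\[
z''\in\tfrac14z+\tfrac34K\qquad\text{and}\qquad z\in\tfrac14z''+\tfrac34K.
\]
The first relation gives $z''+\frac14\mathcal M\subset K$. The second gives $z-\frac13(z''-z)\in K$, and so $z''\in z+3\mathcal M$.

Let $(v_i)$ be a basis of maximal determinant in $\mathcal M$. The parallelepiped $P:=\sum_i[-\frac1m,\frac1m]v_i$ satisfies $P\subset\mathcal M\subset mP$. Cut $z+3mP$ into at most $(48m)^m$ translates of $\frac1{16}P$. If such a translate $Q$ contains a point $z''\in\mathcal N(z)$, then
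\[
Q+(Q-Q)\subset z''+\tfrac14P\subset K.
\]
Hence $\mathcal N(z)$ is covered by at most $(48m)^m$ parallelepipeds contained in $K$, in each of which any two points are related.

In the given finite set, choose a maximal subset of pairwise unrelated points, called centres. Form the cells by assigning each point to a centre related to it. The cell with centre $z$ is contained in $\mathcal N(z)$, which gives the first property. If a cell meets $\{z':z'\sim z\}$, its centre lies in $\mathcal N(z)$. Each parallelepiped contains at most one centre, which gives the second property.
\end{proof}

\begin{prop}\label{propPolytope}
Let $X$ be uniform on $[M]^N$, and let the $N$ coordinates be divided into $\kappa$ classes. Let $S:[M]^N\to\R^m$ be a sum of functions, each depending on at most one coordinate from each class. Then for every convex $K\subset\R^m$ and $\delta\in(0,1]$, there is a set $V\subset K$ such that
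\[
|V|\le(2MN/\delta)^{C'}\qquad\text{and}\qquad\p\big(S(X)\in K\setminus\conv V\big)\le\delta,
\]
where $C'$ depends only on $m$ and $\kappa$.
\end{prop}

\begin{proof}
We may replace $K$ by the convex hull of the finitely many values of $S$ lying in $K$. Partition these values as in Lemma~\ref{lemGeom}(b). Let the label $f(x)$ be the cell containing $S(x)$, with one extra label for $S(x)\notin K$. For $I\subset[N]$, define
\[
p_I(x):=\p\big(f(X)=f(x)\,\big|\,X_i=x_i\text{ for all }i\notin I\big).
\]
Then $p_\emptyset=1$ and $p_{I\cup\{i\}}\ge p_I/M$. We show that $p_{[N]}(X)$ is rarely very small when $S(X)\in K$, using two estimates. Let $\epsilon\in(0,1)$.

First, for disjoint sets $I,I'$,
\begin{equation}\label{eq:merge}
\p\big(p_{I\cup I'}(X)<\epsilon\,p_I(X)p_{I'}(X)\big)\le\epsilon.
\end{equation}
To see this, work conditionally on the coordinates outside $I\cup I'$, and let $\Omega_\beta:=\{f(X)=\beta\}$. Summing over the labels of positive probability, and using the independence of $X_I$ and $X_{I'}$,
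\[
\E\Big[\frac{p_I(X)p_{I'}(X)}{p_{I\cup I'}(X)}\Big]\le\sum_\beta\frac{\E\big[\p(\Omega_\beta\,|\,X_{I'})\,\p(\Omega_\beta\,|\,X_I)\big]}{\p(\Omega_\beta)}=\sum_\beta\p(\Omega_\beta)=1.
\]
Markov's inequality gives \eqref{eq:merge}.

Second, let $I_1,\dots,I_q$ be disjoint subsets of one class. Let $\Omega$ be the set of $x$ such that $S(x)\in K$ and $p_{I_j}(x)<\epsilon$ for all $j\in[q]$. Then
\begin{equation}\label{eq:box}
\p(X\in\Omega)^{2^q}\le q2^qC_m\,\epsilon.
\end{equation}
Indeed, let $X'$ be an independent copy of $X$. For $\omega\subset[q]$, let $X^\omega$ agree with $X'$ on $\bigcup_{j\in\omega}I_j$ and with $X$ elsewhere. Applying the Cauchy--Schwarz inequality once for each $I_j$, we get
\[
\p(X\in\Omega)^{2^q}\le\p\big(X^\omega\in\Omega\text{ for all }\omega\subset[q]\big).
\]
Each term of $S$ is affected by at most one of the sets $I_j$, so $S(X^\omega)=S(X)+\sum_{j\in\omega}u_j$ for some random vectors $u_j$. On the event above, Lemma~\ref{lemGeom}(a) therefore provides $\omega$ and $j\notin\omega$ such that
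\[
S(X^\omega)\sim S(X^{\omega\cup\{j\}})\qquad\text{and}\qquad p_{I_j}(X^\omega)<\epsilon.
\]
Fix $\omega$ and $j$, and condition on $X^{\omega\cup\{j\}}$. Then $X^\omega$ is fixed outside $I_j$ and uniform on $I_j$. The first requirement confines $f(X^\omega)$ to at most $C_m$ labels. The second retains only labels of conditional probability less than $\epsilon$. A union bound over $\omega$ and $j$ proves \eqref{eq:box}.

Number the coordinates so that the classes are intervals. Call $x$ good if it avoids the event in \eqref{eq:merge} for all pairs of disjoint intervals, and avoids $\Omega$ for all choices of $q$ disjoint intervals in one class. The probability that $X$ is not good is at most
\[
N^4\epsilon+N^{2q}(q2^qC_m\epsilon)^{2^{-q}}.
\]
This is at most $\delta$ if $\epsilon$ is a sufficiently high power of $\delta/(2N)$, with an exponent depending only on $m$.

Let $x$ be good, with $S(x)\in K$. Run through each class from left to right, closing the current interval $I$ and starting a new one as soon as $p_I(x)<\epsilon$. Fewer than $q$ intervals are closed in this way in each class. Counting the leftover intervals as well, we have cut $[N]$ into at most $\kappa q$ intervals, each with $p_I(x)\ge\epsilon/M$. Merging them from left to right gives
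\[
\p\big(f(X)=f(x)\big)=p_{[N]}(x)\ge(\epsilon^2/M)^{\kappa q}.
\]
At most $(M/\epsilon^2)^{\kappa q}$ cells have so large a probability. For each of them, put into $V$ the at most $C_m$ points given by Lemma~\ref{lemGeom}(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propLattice}]
Each of $S$ and $S'$ involves $N:=L^d$ letters and is a sum of $N$ terms. The constants $C_1,C_2$ below depend only on $d$ and $m$.

Assume first that the letters are uniform on $E=[M]$. Say that a term $g_I(x)$ has type $(I,x)$. There are $h=2^dM^{2^d}$ types. Let $\nu,\nu'\in\mathcal S_{h,N}$ count the terms of each type in $S$ and in $S'$. Then $S=\Lambda\nu$ and $S'=\Lambda\nu'$ for the same linear map $\Lambda:\R^h\to\R^m$. For any $\theta\in\R^h$, the variables $\langle\theta,\nu\rangle$ and $\langle\theta,\nu'\rangle$ are the sums $S$ and $S'$ built from the real functions $x\mapsto\theta_{(I,x)}$. Lemma~\ref{lemFourier} applies to them. Integrating over $\theta$, we get for every $f$
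\begin{equation}\label{eq:dual}
|\E f(\nu)-\E f(\nu')|\le4k^{d-\ell/4}\norm{f}_*.
\end{equation}

Each letter shares a term with $3^d-1$ others. A greedy colouring therefore shows that Proposition~\ref{propPolytope} applies to both $S$ and $S'$, with $\kappa=3^d$. Given a convex set $K$, let $V$ be the set it provides for $S$, with $\delta=1/M$. Triangulate $\conv V$ using only points of $V$ as vertices. This writes $\conv V$ as a disjoint union of at most $|V|^{m+1}$ relatively open simplices, each of which is an intersection of at most $2m$ open or closed half-spaces. By Lemma~\ref{lemHalf}, the function $f(\nu):=\ind{\Lambda\nu\in\conv V}$ satisfies
\[
\norm{f}_*\le|V|^{m+1}\big(1+(h+1)\log(N+1)\big)^{2m}\le(MN)^{C_1}.
\]
Since $\conv V\subset K$, inequality \eqref{eq:dual} gives
\[
\p(S\in K)\le\frac1M+\p(S\in\conv V)\le\frac1M+\p(S'\in K)+(MN)^{C_2}k^{-\ell/4}.
\]
The same argument applies with $S$ and $S'$ exchanged, so
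\begin{equation}\label{eq:finite}
d_c(S,S')\le\frac1M+(MN)^{C_2}k^{-\ell/4}.
\end{equation}

For general letters, draw $M$ independent letters $x_1,\dots,x_M$. Replace each $X_i$ by $x_{U_i}$, where the $U_i$ are independent and uniform on $[M]$. Conditionally on the $U_i$ being distinct, the new letters are i.i.d.\ with the original law. The laws of $S$ and $S'$ thus each change by at most $N^2/(2M)$ in total variation. Conditionally on $x_1,\dots,x_M$, we are in the case already treated, and \eqref{eq:finite} does not depend on the functions $g_I$. Hence
\[
d_c(S,S')\le\frac{N^2+1}{M}+(MN)^{C_2}k^{-\ell/4}.
\]
Choosing $M=\lceil k^{c\ell}\rceil$ with $c=1/(4C_2+4)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCube}]
Replacing $\xi$ by $\xi_r$ costs the last term of the bound. By scaling, we may assume that $s=\ell$ and $r\le1/2$. For an integer $n\ge4$, identify $[0,n)^d$ with $(\R/n\Z)^d$. Let $X_i$ be the configuration of $\eta_n$ in $i+[-1,0)^d$, translated by $-i$. These letters are i.i.d., and $X_{i+B}$ describes the configuration in $i+[-1,1)^d$.

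A point of $i+[-\frac12,\frac12)^d$ has a truncated score which depends only on $X_{i+B}$. In each direction $a\in J$ with $i_a=0$, the score ignores the points on the other side of the hyperplane $x_a=0$. The total score of the points of this cube is therefore $g_{\{a\in J:\,i_a=0\}}(X_{i+B})$, for functions $g_I$ which depend neither on $n$ nor on $J$. Thus $H_n^J(\xi_r)=S(n,\dots,n;J)$, and Proposition~\ref{propLattice} with $\ell_1=\dots=\ell_k=\ell$ gives the claim.
\end{proof}

For Theorem~\ref{thmTorus}, we have to build the local terms from the add-one costs, without taking expectations of $F$. For $i\in(\Z/L\Z)^d$, let $X_i$ be the configuration of $\eta$ in $i/L+[0,1/L)^d$, translated by $-i/L$.

\begin{lem}\label{lemLocal}
Let $L\ge4$ and let $F$ be $L$-invariant. There is a measurable function $g$ such that
\[
\p\Big(F\ne\sum_ig(X_{i+B})\Big)\le\zeta_L(F).
\]
\end{lem}

\begin{proof}
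Divide the torus into half-open grid cubes $W_1,\dots,W_n$ of side $1/(2L)$, and let $\eta'$ be an independent copy of $\eta$. For $I\subset[n]$, let $\phi(I)$ be the value of $F$ on the configuration equal to $\eta$ on $\bigcup_{p\in I}W_p$ and to $\eta'$ elsewhere. We claim that for distinct $p,p'\notin I$,
\begin{multline}\label{eq:second}
\p\big(\phi(I\cup\{p,p'\})-\phi(I\cup\{p\})-\phi(I\cup\{p'\})+\phi(I)\ne0\big)\\
\le4\int_{W_p\times\mathbb M}\int_{W_{p'}\times\mathbb M}\p\big(\DD_{x,y}F\ne0\big)\,\lambda(dy)\lambda(dx).
\end{multline}
Give all points independent uniform times in $[0,1]$. Let $\eta_{u,v}$ consist in $W_p$ of the points of $\eta$ with time at most $u$ and the points of $\eta'$ with time greater than $u$. Define it in $W_{p'}$ in the same way using $v$, and elsewhere as for $\phi(I)$. For fixed $u$ and $v$, it has the law of $\eta$.

The second difference in \eqref{eq:second} is the rectangular increment of $(u,v)\mapsto F(\eta_{u,v})$ over $[0,1]^2$. It is a sum over the pairs of points $x\in W_p$, $y\in W_{p'}$ of $\eta+\eta'$. A pair with times $u,v$ contributes $\pm\DD_{x,y}F$, evaluated at the configuration $\eta_{u,v}$ built without $x$ and $y$. By the Mecke formula \eqref{eq:Mecke}, the expected number of non-zero contributions is the right side of \eqref{eq:second}. This proves the claim.

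Now write
\[
F=\phi(\emptyset)+\sum_{p=1}^n\big(\phi([p-1]\cup\{p\})-\phi([p-1])\big).
\]
In the $p$-th term, remove from $[p-1]$, one at a time, the indices $p'$ for which the closures of $W_p$ and $W_{p'}$ are disjoint. Each removal changes the term by a second difference as in \eqref{eq:second}, and each unordered pair $\{p,p'\}$ occurs at most once. Points of two such cubes are at distance greater than $1/(2L)$. The probability that anything changes is thus at most $L^{-d}\zeta_L(F)$. Fix a realization of $\eta'$ for which the conditional probability satisfies the same bound.

The modified $p$-th term depends on $\eta$ only in the $3^d$ small cubes around $W_p$, and so it is a function of a single block $X_{i+B}$. Hence there are functions $g_i$ such that $F=\sum_ig_i(X_{i+B})$ outside an event of probability at most $L^{-d}\zeta_L(F)$. By the invariance of $F$ and of the law of $\eta$, the identities
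\[
F=\sum_ig_i(X_{i+j+B}),\qquad j\in(\Z/L\Z)^d,
\]
all hold outside an event of probability at most $\zeta_L(F)$. Averaging them over $j$ gives the result with $g:=L^{-d}\sum_ig_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTorus}]
Combine Lemma~\ref{lemLocal} with Proposition~\ref{propLattice}, taking $J=\emptyset$, $g_\emptyset=g$ and $\ell_1=\dots=\ell_k=\ell$. The $Y_i$ are copies of $S(\ell,\dots,\ell;\emptyset)$.
\end{proof}

\section{Proofs of Theorems~\ref{thmID} and~\ref{thmCLT}}\label{secPAppl}

In this section $m=1$, and $C_3,C_4,\dots$ depend only on $d$. Fix $\ell\ge4$ with $c\ell\ge C+d$, where $C,c$ are the constants of Proposition~\ref{propLattice}. Since $\ell$ and $\ell+1$ are coprime, every large enough $L$ can be written as $L=k_1\ell+k_2(\ell+1)$ with $k_1,k_2\ge L/(3\ell)$. With $k=k_1+k_2$, Lemma~\ref{lemLocal} and Proposition~\ref{propLattice} give independent variables $Y_b$ such that
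\begin{equation}\label{eq:groups}
d_c\Big(F,\sum_bY_b\Big)\le C_3L^{-d}+\zeta_L(F).
\end{equation}
Each $Y_b$ is the sum of $g$ over a torus with sides in $\{\ell,\ell+1\}$. The $Y_b$ thus fall into $2^d$ groups, each consisting of between $(L/3\ell)^d$ and $L^d$ identically distributed variables.

\begin{proof}[Proof of Theorem~\ref{thmID}]
By enlarging $C_d$, we may assume that $L$ is large. By Arak's theorem \eqref{eq:Arak}, the sum of each group is within $C_4L^{-2d/3}$ of an element of $\mathcal I$. The class $\mathcal I$ is closed under independent sums, and $d_K$ is subadditive for such sums. Hence \eqref{eq:ID} follows from \eqref{eq:groups}.

For the lower bound, let the marks be real, with a law $\mathbb Q$ which attains at least half of the supremum in \eqref{eq:Arak} for $n=L^d$. From each cube $i/L+[0,1/(2L))^d$ take the mark of the lexicographically first point, or $0$ if the cube is empty. Let $F$ be the sum of these $L^d$ numbers. It is $L$-invariant. Moreover $\DD_{x,y}F=0$ unless $x$ and $y$ lie in the same cube, so $\zeta_L(F)=0$. As $t\to\infty$, the law of $F$ converges in total variation to the $n$-fold convolution of $\mathbb Q$. It suffices to take $t$ large.
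\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCLT}]
We drop the index $n$ where possible. Replacing $F$ by the sum in Lemma~\ref{lemLocal} changes $\Delta$ with probability at most $2\zeta_L(F)=o(L^{-d})$, which does not affect \eqref{eq:Feller}. We may thus assume that $\Delta$ is the change of this sum when one letter is resampled. This change involves only the $3^d$ surrounding letters, so it has the same law for each $Y_b$.

Let $\bar Y_b$ be $Y_b$ minus a median, and let $Y_b'$ be an independent copy of $Y_b$. Resampling the letters one at a time writes $Y_b-Y_b'$ as a sum of at most $(\ell+1)^d$ variables distributed as $\Delta$. Conversely, $\Delta$ is distributed as a difference of two variables, each with the law of $\bar Y_b$. Together with \eqref{eq:sym}, this gives for all $x>0$ and all $b$
\begin{equation}\label{eq:tails}
\p(|\bar Y_b|>C_5x)\le C_5\,\p(|\Delta|>x),\qquad\p(|\Delta|>C_5x)\le C_5\,\p(|\bar Y_b|>x).
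\end{equation}
We have $\E[(U/\tau)^2\wedge1]=\int_0^1\p(|U|>\tau\sqrt u)\,du$, and multiplying $\tau$ by a constant changes this quantity by a bounded factor. Since the number of summands is of order $L^d$, it follows from \eqref{eq:tails} that \eqref{eq:Feller} holds for some $\tau_n$ if and only if, for some $\tau_n$,
\begin{equation}\label{eq:FellerY}
\sum_b\p(|\bar Y_b|>\tau_n)\to0\qquad\text{and}\qquad\sum_b\E\big[(\bar Y_b/\tau_n)^2\wedge1\big]\to\infty.
\end{equation}
By \eqref{eq:groups}, it remains to show that \eqref{eq:FellerY} characterizes the asymptotic normality of $\sum_b\bar Y_b$.

Assume \eqref{eq:FellerY} and let $\tilde Y_b:=(-\tau_n)\vee(\bar Y_b\wedge\tau_n)$. With probability tending to one, $\tilde Y_b=\bar Y_b$ for all $b$. As $0$ is a median of $\tilde Y_b$, we have $(\E\tilde Y_b)^2\le\Var\tilde Y_b$, and so $\E\tilde Y_b^2\le2\Var\tilde Y_b$. Hence $\tau_n^{-2}\sum_b\Var\tilde Y_b\to\infty$, and Lindeberg's theorem applies.

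Conversely, assume that $(\sum_b\bar Y_b-a_n)/b_n$ converges in law to $\mathcal N(0,1)$. The product over $b$ of $|\E e^{\ii uY_b/b_n}|$ tends to $e^{-u^2/2}>0$, and the size of each group tends to infinity. Hence $|\E e^{\ii uY_b/b_n}|\to1$ for every $u$, uniformly in $b$. So $(Y_b-Y_b')/b_n\to0$ in probability, and by \eqref{eq:sym} the variables $\bar Y_b/b_n$ form a null array. They therefore satisfy \eqref{eq:normal} for every $\epsilon>0$, and hence also along some sequence $\epsilon_n\to0$. With $\tau_n=\epsilon_nb_n$, the first sum in \eqref{eq:FellerY} tends to zero and the second is at least $(1+o(1))\epsilon_n^{-2}$.
\end{proof}

\appendix
\section{Some results on Poisson measures and independent sums}\label{secApp}

\textbf{Mecke formula.} For a Poisson measure $\eta$ with finite intensity $\lambda$ and a measurable $f\ge0$,
\begin{equation}\label{eq:Mecke}
\E\sum f\big(x_1,\dots,x_j,\eta-\delta_{x_1}-\dots-\delta_{x_j}\big)=\int\E f(x_1,\dots,x_j,\eta)\,\lambda^{\otimes j}(dx),
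\end{equation}
where the sum runs over ordered $j$-tuples of distinct points of $\eta$. See \cite[Ch.~4]{LP17}.

\textbf{Arak's theorem.} There are absolute constants $c_*,C_*>0$ such that for every $n\ge1$,
\begin{equation}\label{eq:Arak}
c_*n^{-2/3}\le\sup\,\inf_{Z\in\mathcal I}d_K(U_1+\dots+U_n,Z)\le C_*n^{-2/3},
\end{equation}
where the supremum runs over all laws of the i.i.d.\ real variables $U_i$. See \cite{Ara81,AZ88}.

\textbf{Symmetrization.} If $U'$ is an independent copy of $U$ and $0$ is a median of $U$, then
\begin{equation}\label{eq:sym}
\p(|U|>x)\le2\,\p(|U-U'|>x),\qquad x>0.
\end{equation}

\textbf{Normal convergence criterion.} Let $(U_{n,j})$ be a null array, that is, an array with independent entries in each row and $\max_j\p(|U_{n,j}|>\epsilon)\to0$ for all $\epsilon>0$. If $\sum_jU_{n,j}-a_n$ converges in law to $\mathcal N(0,1)$ for some constants $a_n$, then for every $\epsilon>0$,
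\begin{equation}\label{eq:normal}
\sum_j\p(|U_{n,j}|>\epsilon)\to0\qquad\text{and}\qquad\sum_j\Var\big(U_{n,j}\ind{|U_{n,j}|\le\epsilon}\big)\to1.
\end{equation}
See \cite[\S26]{GK54}.

\end{document}
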